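\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{sbthm}[subsubsection]{Theorem}
\newtheorem{sbprop}[subsubsection]{Proposition}
\newtheorem{sbcor}[subsubsection]{Corollary}
\newtheorem{sblem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{sbrem}[subsubsection]{Remark}
\newtheorem{sbpara}[subsubsection]{}

\newcommand{\Sw}{{\rm Sw}}
\newcommand{\rsw}{{\rm rsw}}
\newcommand{\ch}{{\rm char}}
\newcommand{\res}{{\rm res}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

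\title{Wild ramification of higher rank has no local resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a smooth variety over a perfect field $k$ of characteristic $p>0$, let $D$ be a divisor on $X$ with simple normal crossings, and let $\cF$ be a locally constant sheaf on $U=X\smallsetminus D$ with coefficients of characteristic $\ell\neq p$. The refined Swan conductors of $\cF$ are logarithmic differential forms at the generic points of $D$. Roughly speaking, $\cF$ is called clean where these forms extend and do not vanish (\cite{K2}, \cite{S1}, \cite{AS3}). Non-clean points are the analogues of the turning points of a meromorphic connection.

Kato proved that a sheaf of rank one on a surface is made clean by successive blowing-ups of non-clean points (\cite{K2} Theorem 4.1). In characteristic $0$, turning points were resolved in every rank and dimension by Mochizuki \cite{Mo} and Kedlaya \cite{Ke2}. Kedlaya \cite{Ke3} gave a functorial resolution, which in particular changes nothing outside the turning locus. Abbes and Saito expect that every sheaf $\cF$ becomes clean on some modification of $X$ (\cite{AS3} 1.14).

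The main result of this paper is that, for every $p$, there is no resolution of wild ramification of this local kind. Let $X=\Spec(k[t,y,z])$ and $D=\{t=0\}$. For $m\geq 1$, let $\pi:U_m\to U$ be the covering $v^p-v=y/t^m$, and define a sheaf of rank $p$ by
\begin{equation}
\cF_m=\pi_*\,\cL\Big(\frac{v^p}{t}+\frac{yz}{t^{m+1}}\Big),
\label{Fm}
\end{equation}
where $\cL(f)$ is the Artin-Schreier sheaf of $f$. We prove in Section 4 that {\it $\cF_m$ is clean outside the origin, but is not clean on any modification of $X$ which is an isomorphism outside the origin}. In fact, a clean model must contain at least $m$ exceptional divisors which dominate the line $t=y=0$, although $\cF_m$ is clean at all points of this line except one. Alterations which are tame at the generic point of the line do not help (\ref{main}). It follows that the $\ell$-adic analogue of the theorem of \cite{Ke3} is false (\ref{nofunct}), and that a family of clean sheaves on surfaces need not have potentially clean reduction (\ref{nored}). We also show that, unlike in rank one, cleanliness on a surface can be destroyed by blowing up points (\ref{unstable}).

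The expectation of \cite{AS3} 1.14, as stated there, allows the blowing-up of clean points. We neither prove nor disprove it. Our result shows that a proof will have to blow up subvarieties which cannot be recognized from the sheaf near their generic points.

The mechanism is as follows. In rank one, refined Swan conductors are closed forms (see \cite{KLS} Sections 3.5 and 4.2). The refined Swan conductor of $\cF_m$ is not closed. It has an index along the line $t=y=0$, modelled on the index of Camacho and Sad \cite{CS} for foliations. On a clean model this index must be a regular function, but it has a pole at the origin.

In Section 3, we treat a property of rank one which does persist in higher rank. We prove that {\it the logarithmic Swan conductor of a Galois representation of an arbitrary henselian discrete valuation field is an integer} (\ref{HA}). This Hasse-Arf theorem was proved by Xiao in equal characteristic \cite{X1} and in mixed characteristic for $p\neq 2$ \cite{X2}. In mixed characteristic $(0,2)$, he proved that the conductor lies in $\frac12\Z$ and left the integrality open. Passing to large tame extensions is the method of Kedlaya \cite{Ke1} and Xiao. The new point is an exact formula (\ref{tame}) for the slopes over these extensions, which we deduce from Saito's characteristic form \cite{S2}. We also extend to all ranks the description in \cite{KLS} Section 3.6 of the Swan conductor by extensions with perfect residue fields. Sections 3 and 4 are independent of each other.

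\section{Preliminaries}

\subsection{Ramification groups (review)}

\begin{sbpara}\label{fil}
Let $K$ be a henselian discrete valuation field with residue field $F$ of characteristic $p$. Let $G_K$ be its absolute Galois group and $P_K$ the wild inertia group. Abbes and Saito \cite{AS1} defined two decreasing filtrations $G_K^c$ and $G^r_{K,\log}$ by closed normal subgroups. They have the following properties (\cite{AS1} 3.7 and 3.15, \cite{S2}).

1. $G_K^{1+}=G^{0+}_{K,\log}=P_K$, and $G_K^{r+1}\subset G^r_{K,\log}\subset G^r_K$ for $r>0$.

2. If $F$ is perfect, $G_K^{r+1}=G^r_{K,\log}$ is the classical ramification group with upper number $r$.

3. Let $K'/K$ be an extension of henselian discrete valuation fields with ramification index $e$. Then $G_{K'}^{ec}$ maps into $G_K^c$, and $G^{er}_{K',\log}$ maps into $G^r_{K,\log}$. If $K'/K$ is finite and tamely ramified, $G^{er}_{K',\log}=G^r_{K,\log}$ for $r>0$.

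Let $W$ be a non-trivial irreducible representation of $P_K$ with open kernel, over an algebraically closed field of characteristic $\neq p$. Its slope is the largest $c$ such that $G_K^c$ acts non-trivially. Its logarithmic slope $r$ is defined similarly. We have $c>1$ and $r\leq c\leq r+1$. For a representation $V$ of $G_K$, the Swan conductor $\Sw(V)$ is the sum of $r\cdot\dim W$ over the non-trivial constituents $W$ of $V|_{P_K}$, counted with multiplicity after extension of scalars.
\end{sbpara}

\begin{sbpara}\label{char}
Let $\bar F$ be an algebraic closure of $F$, and put $T_K=H_1(L_{\bar F/O_K})$, where $L$ is the cotangent complex. There is an exact sequence, functorial in $K$,
\begin{equation}
0\to \fm_K/\fm_K^2\otimes_F\bar F\to T_K\to \Omega^1_F\otimes_F\bar F\to 0.
\label{cot}
\end{equation}
We use the following results of Saito (\cite{S2} Section 4 and Proposition 1.1.12; see also \cite{S3} Section 2).

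1. For $c>1$, the group $G^c_K/G^{c+}_K$ is abelian and killed by $p$. There is an injective homomorphism, the characteristic form,
$$\ch:\Hom(G^c_K/G^{c+}_K,\F_p)\to \Hom_{\bar F}(\fm^c_{\bar K}/\fm^{c+}_{\bar K},T_K).$$

2. The characteristic form is functorial. That is, for $K'/K$ with ramification index $e$, the characteristic form of the pullback of $\chi$ to $G^{ec}_{K'}/G^{ec+}_{K'}$ is the image of $\ch(\chi)$ under $T_K\to T_{K'}$.

3. There is an extension $L/K$ of henselian discrete valuation fields, with ramification index $1$ and with perfect residue field, such that $G_L^c\to G_K^c$ is surjective for all $c>1$.
\end{sbpara}

\begin{sbpara}\label{rsw}
Assume that $K$ is the local field of a smooth variety over $k$ at the generic point of a divisor. For $r>0$, we have the refined Swan conductor (\cite{S1} 1.24), which is an injection
$$\rsw:\Hom(G^r_{K,\log}/G^{r+}_{K,\log},\F_p)\to \Hom_{\bar F}(\fm^r_{\bar K}/\fm^{r+}_{\bar K},\Omega^1_F(\log)\otimes_F\bar F).$$
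It is functorial in the same sense as in 2 of \ref{char} (\cite{S1} Section 1, \cite{KS2} Section 4).

We say that a representation {\it has the single refined Swan conductor} $\omega\neq0$ if $G^r_{K,\log}$ acts on it by one character of $G^r_{K,\log}/G^{r+}_{K,\log}$, whose refined Swan conductor is $\omega$. Suppose that this holds, and that the pullback of $\omega$ to an extension $K'$ of the same kind is non-zero. Then by functoriality, the restriction to $G_{K'}$ has this pullback as its single refined Swan conductor. Signs of refined Swan conductors play no role below and are ignored.
\end{sbpara}

\subsection{Clean sheaves (review)}

\begin{sbpara}\label{nu}
Fix a finite field $\Lambda$ of characteristic $\ell\neq p$ and a non-trivial character $\F_p\to\Lambda^\times$, which defines the sheaves $\cL(f)$. An snc-pair $(X,D)$ consists of a smooth separated $k$-scheme of finite type and a divisor with simple normal crossings. Let $j:U=X\smallsetminus D\to X$ be the inclusion, and let $\cF$ be a locally constant constructible sheaf of $\Lambda$-modules on $U$. The following is taken from \cite{AS3} 1.7--1.11 and Section 8.

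Let $R$ be an effective divisor supported in $D$. Let $P^{(R)}$ be the dilatation of the logarithmic self-product of $X$ along the diagonal with thickening $R$. It contains $U\times U$ as an open subscheme, with inclusion $j^{(R)}$, and it is smooth over $X$ by ${\rm pr}_2$. Its restriction $E$ to $R$ is the vector bundle whose linear forms are the sections of $\Omega^1_X(\log D)(R)|_R$. Put
$$\cH=\cH om({\rm pr}_2^*\cF,{\rm pr}_1^*\cF).$$
The ramification of $\cF$ is bounded by $R+$ if the base change map from the restriction of $j^{(R)}_*\cH$ along the diagonal to $j_*\cE nd(\cF)$ is an isomorphism. In that case, let $S$ be the support of the Fourier transform of $(j^{(R)}_*\cH)|_E$. It has the following properties.

1. $S$ is closed in the dual bundle of $E$, and is finite over $R$.

2. Over a generic point of $R$ of multiplicity $r$, the points of $S$ are the refined Swan conductors of the characters of $G^r_{K,\log}/G^{r+}_{K,\log}$ which occur in $\cF$.
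\end{sbpara}

\begin{sbpara}\label{clean}
The sheaf $\cF$ is isoclinic if it has only one logarithmic slope at each generic point of $D$. These slopes are the coefficients of a rational divisor $R$. If $R$ is integral, $\cF$ is clean when its ramification is bounded by $R+$ and $S$ does not meet the zero section. If $R$ is not integral, this is required after a faithfully flat log smooth base change of snc-pairs which makes $R$ integral. A general $\cF$ is clean at $x$ if, on an \'etale neighborhood of $x$, it is a direct sum of isoclinic clean sheaves.
\end{sbpara}

\begin{sblem}\label{sub}
Let $Z$ be a component of $D$, and let $\omega$ be a non-zero rational section of $\Omega^1_X(\log D)|_Z$. Assume that $\cF\neq 0$ has the single refined Swan conductor $g\otimes\omega$ at the generic point of $Z$, for a non-zero rational function $g$ on $X$. If $\cF$ is clean at $x\in Z$, then a multiple of $\omega$ by a rational function on $Z$ is regular and non-vanishing at $x$.
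\end{sblem}

\begin{proof}
The assertion means that the fractional ideal of $\cO_{Z,x}$ generated by the coordinates of $\omega$ is principal.

By \ref{clean}, there are a flat log smooth morphism $(X',D')\to (X,D)$, a point $x'$ over $x$, and a non-zero isoclinic clean direct summand of the pullback of $\cF$ whose divisor $R'$ is integral. By flatness, some component $Z'$ of $D'$ through $x'$ dominates $Z$. The morphism $Z'\to Z$ of smooth schemes has equidimensional fibers, and hence is flat. The pullback of $\Omega^1_X(\log D)$ is locally a direct summand of $\Omega^1_{X'}(\log D')$. It is therefore enough to prove the assertion for the pullback $\omega'$ of $\omega$ at $x'$.

By \ref{rsw} and 2 of \ref{nu}, the set $S$ of our summand contains the generic point of the graph of a rational multiple of $\omega'$. By 1 of \ref{nu}, the closure of this graph is finite and birational over the normal scheme $Z'$. So it is the graph of a regular section. This section vanishes nowhere, because $S$ does not meet the zero section.
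\end{proof}

\subsection{The index of a logarithmic form}

\begin{sbpara}\label{index}
Let $(X,D)$ be an snc-pair, let $Z$ be a component of $D$, and put $\cE=\Omega^1_X(\log D)|_Z$. We have the residue map $\res:\cE\to\cO_Z$ and the canonical map $\Omega^1_Z\to\cE$.

Let $\Gamma\subset Z$ be an integral closed subscheme with generic point $\xi$. Let $\omega\in\cE_\xi$ and $\rho=\res(\omega)$. We say that $\omega$ has {\it index} $\iota\in k(\Gamma)$ along $\Gamma$ if
$$\omega(\xi)\neq 0,\qquad \rho(\xi)=0,\qquad (d\rho)(\xi)=\iota\cdot\omega(\xi)\quad\text{in }\cE\otimes k(\Gamma).$$
If $g\in\cO_{Z,\xi}^\times$, then $g\omega$ has the same index, because $d(g\rho)(\xi)=g(\xi)(d\rho)(\xi)$.
\end{sbpara}

\begin{sblem}\label{regular}
Assume that $\omega$ has index $\iota$ along $\Gamma$, and that a rational multiple of $\omega$ is regular and non-vanishing at $x\in\Gamma$. Then $\iota\in\cO_{\Gamma,x}$.
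\end{sblem}

\begin{proof}
Let $\omega_1=g\omega$ be this multiple. Both $\omega$ and $\omega_1$ are regular and non-vanishing at $\xi$. Hence $g$ is a unit at $\xi$, and $\omega_1$ has index $\iota$. Take a linear map $\varphi:\cE_x\to\cO_{Z,x}$ such that $\varphi(\omega_1)=1$. Then $\iota$ is the restriction to $\Gamma$ of $\varphi(d\,\res(\omega_1))\in\cO_{Z,x}$.
\end{proof}

\begin{sbrem}
In rank one, this gives no condition. Write the refined Swan conductor as $t^{-n}(\rho\, d\log t+\eta)$, where $t$ defines $Z$ and $\eta$ is a form on $Z$. Its closedness gives $d\rho=-n\eta$. So the index, whenever it is defined, is the constant $-n$.
\end{sbrem}

\section{Integrality of Swan conductors}

\subsection{The statement}

Let $K$ be as in \ref{fil}, of any characteristic and with any residue field of characteristic $p$. Let $V$ be either an $\ell$-adic representation of $G_K$ with $\ell\neq p$, or a finite-dimensional representation with open kernel over a field of characteristic $\neq p$.

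\begin{sbthm}\label{HA}
1. There is an integer $d$ with $0\leq d\leq\dim V$ which has the following property. For every sufficiently large $e$ prime to $p$, there is an extension $L_e/K$ with ramification index $e$ and perfect residue field such that
$$\Sw(V|_{L_e})=e\,\Sw(V)-d.$$

2. $\Sw(V)\in\Z$.
\end{sbthm}

The proof is given in \ref{pfHA}.

\subsection{Tame extensions}

Fix a prime element $\varpi$ of $K$ and a compatible system of roots $\varpi^{1/e}$ for $e$ prime to $p$. Put $K_e=K(\varpi^{1/e})$. All the fields $K_e$ have residue field $F$ and wild inertia group $P_K$.

\begin{sbprop}\label{tame}
Let $W$ be as in \ref{fil}, with slope $c$ and logarithmic slope $r$ over $K$. Then its slope over $K_e$ is
$$c_e=\max(er,\;e(c-1)+1).$$
\end{sbprop}

\begin{proof}
The logarithmic slope over $K_e$ is $er$. Hence
\begin{equation}
er\leq c_e\leq er+1.
\label{between}
\end{equation}
Take $L/K$ as in 3 of \ref{char}. Over $L$, the representation $W$ has slope $c$, and so has classical slope $c-1$. Over the tame extension $L'=L(\varpi^{1/e})$, it therefore has slope $e(c-1)+1$. The ramification index of $L'/K_e$ is $1$, so 3 of \ref{fil} gives $c_e\geq e(c-1)+1$. It remains to show that $c_e$ equals one of these two lower bounds.

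Take a non-trivial character $\chi$ of $G^{c_e}_{K_e}/G^{c_e+}_{K_e}$ which occurs in $W$. We distinguish two cases, using the sequence (\ref{cot}) for $K_e$.

Case 1. The image of $\ch(\chi)$ in $\Omega^1_F\otimes\bar F$ is non-zero. Let $n$ be prime to $p$. Since $K_{en}$ has the same residue field as $K_e$, the image of $\ch(\chi)$ in $T_{K_{en}}$ is non-zero. By 2 of \ref{char}, $\chi$ is non-trivial on $G^{nc_e}_{K_{en}}$. Together with (\ref{between}) for $en$, this gives
$$nc_e\leq c_{en}\leq enr+1.$$
Letting $n$ tend to infinity, we obtain $c_e\leq er$.

Case 2. The form $\ch(\chi)$ takes values in $\fm_{K_e}/\fm_{K_e}^2\otimes\bar F$. This line injects into $T_{L'}$, because $\varpi^{1/e}$ is a prime element of $L'$. By 2 of \ref{char}, $\chi$ is non-trivial on $G^{c_e}_{L'}$. Hence $c_e\leq e(c-1)+1$.
\end{proof}

\begin{sbpara}\label{pfHA}
We prove \ref{HA}. Let $L_e/K_e$ be an extension as in 3 of \ref{char}. Let $W$ be a non-trivial constituent of $V|_{P_K}$, with slopes $c$ and $r$ as above. Its classical slope over $L_e$ is $c_e-1$. By \ref{tame}, this is $er$ if $c=r+1$. If $c<r+1$, it is $er-1$ as soon as $e(r+1-c)\geq1$. This proves 1, with $d$ the total dimension of the constituents for which $c<r+1$.

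The number $\Sw(V|_{L_e})$ is an integer by the classical theorem (\cite{Se1} Chap.\ VI, \cite{Se2} Section 19). Hence $e\,\Sw(V)\in\Z$ for all large $e$ prime to $p$. Taking two such integers $e$ which are coprime to each other, we obtain 2.
\end{sbpara}

\subsection{Applications}

For characters, the next formula is in \cite{KLS} Section 3.6.

\begin{sbcor}
We have $\Sw(V)=\sup_L \Sw(V|_L)/e(L/K)$, where $L$ runs through the henselian discrete valuation fields over $K$ with perfect residue field.
\end{sbcor}

\begin{proof}
The inequality $\geq$ follows from 3 of \ref{fil}, and $\leq$ follows from 1 of \ref{HA}.
\end{proof}

\begin{sbcor}
Let $G$ be the Galois group of a finite Galois extension of $K$, and let $\ell\neq p$. There is a finitely generated projective $\Z_\ell[G]$-module $Q$ such that $\Sw(V)=\dim_{\F_\ell}\Hom_G(Q,V)$ for every finite $\F_\ell[G]$-module $V$.
\end{sbcor}

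\begin{proof}
Let $M$ be a simple $\F_\ell[G]$-module with projective cover $Q_M$ over $\Z_\ell[G]$. Over $\bar\F_\ell$, it is a sum of $\dim{\rm End}_G(M)$ conjugate simple modules. These have a common Swan conductor $n_M$, which is a non-negative integer by \ref{HA}. Take $Q=\bigoplus_M Q_M^{n_M}$. The two sides of the formula are additive in $V$ and agree on simple modules.
\end{proof}

\section{Clean models}

\subsection{Sheaves with non-closed refined Swan conductors}

\begin{sbpara}\label{data}
Let $A=k[t,x_1,\dots,x_n]$, $X=\Spec(A)$ and $D=\{t=0\}$. Let $q>1$ be a power of $p$, and let $\alpha,\beta,r$ be positive integers such that
\begin{equation}
p(r-\alpha)>\beta,\qquad (q/p)(r-\beta)=\alpha.
\label{cond}
\end{equation}
For $a_0,b_0,h_0\in A$, put $a=a_0t^{-\alpha}$, $b=b_0t^{-\beta}$ and $h=h_0t^{-r}$. Let $\pi$ be the finite \'etale covering $v^q-v=a$ of $U$, and let
$$\cF=\pi_*\,\cL(v^pb+h).$$

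For $\phi\in A$ and $i\in\Z$, let $d_i\phi$ be the section $d\phi-i\phi\, d\log t$ of $\Omega^1_X(\log D)|_D$. Put
\begin{equation}
\omega=a_0^{p/q}\,d_\beta b_0+d_rh_0.
\label{omega}
\end{equation}
If $q>p$, this form is defined on a purely inseparable covering of $D$.
\end{sbpara}

\begin{sbprop}\label{compute}
Assume $\omega\neq0$. Then $\cF$ is isoclinic of logarithmic slope $r$ and has the single refined Swan conductor $t^{-r}\otimes\omega$. It is clean at $x\in D$ if and only if $\omega(x)\neq0$.
\end{sbprop}

\begin{proof}
We compute the objects of \ref{nu} for $R=rD$. Regard $P^{(R)}$ as an $X$-scheme by ${\rm pr}_2$. It is the spectrum of $A[u_0,\dots,u_n][(1+t^ru_0)^{-1}]$, with
$${\rm pr}_1^*t=t(1+t^ru_0),\qquad {\rm pr}_1^*x_i=x_i+t^ru_i.$$
Let $B$ be the henselization of this ring along $(t)$. For a function $\phi$ on $U$, write $\phi'={\rm pr}_1^*\phi$ and $\Delta\phi=\phi'-\phi$. For $\phi\in A$, we have
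\begin{equation}
\Delta(\phi t^{-i})\equiv t^{r-i}\langle d_i\phi,u\rangle \mod t^{r-i+1}B,
\label{taylor}
\end{equation}
where $\langle d\log t,u\rangle=u_0$ and $\langle dx_i,u\rangle=u_i$. By (\ref{cond}), the element $\delta=(\Delta b)^{q/p}$ lies in $t^\alpha B$. Hence
$$\lambda=a\delta+\Delta h$$
belongs to $B$.

{\bf Claim.} Over $B[1/t]$, we have ${\rm pr}_1^*\cF\cong{\rm pr}_2^*\cF\otimes\cL(\lambda)$.

We prove the Claim. We have $\Delta a\in t^{r-\alpha}B\subset tB$. So there is a unique $\varepsilon\in tB$ with $\varepsilon^q-\varepsilon=\Delta a$, and it lies in $t^{r-\alpha}B$. The substitution $v'=v+\varepsilon$ identifies the coverings $v'^q-v'=a'$ and $v^q-v=a$. On this covering,
$$(v'^pb'+h')-(v^pb+h)=v^p\Delta b+\varepsilon^pb'+\Delta h.$$
We compute modulo elements of the form $w^p-w$. First,
$$v^p\Delta b\equiv(v^p\Delta b)^{q/p}=v^q\delta=a\delta+v\delta.$$
Next, $\varepsilon^pb'\in t^{p(r-\alpha)-\beta}B\subset tB$, so $\varepsilon^pb'\equiv0$ by Hensel's lemma. Finally, $\theta=v\delta$ satisfies
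$$\theta^q=\delta^{q-1}\theta+a\delta^q,$$
and both $\delta^{q-1}$ and $a\delta^q$ lie in $tB$. Thus $B[\theta]$ is finite over $B$, hence henselian along $(t)$, and $\theta$ is nilpotent modulo $t$. So $\theta\equiv0$ too. The difference above is therefore congruent to $\lambda$, and the Claim follows from the projection formula.

The sheaf $\cL(\lambda)$ is locally constant on all of $\Spec(B)$. By the Claim and smooth base change for ${\rm pr}_2$, we have on $\Spec(B)$
$$j^{(R)}_*\cH\cong{\rm pr}_2^*\,j_*\cE nd(\cF)\otimes\cL(\lambda).$$
Restricting to the diagonal, we see that the ramification of $\cF$ is bounded by $R+$. The stalks of $j_*\cE nd(\cF)$ are non-zero. Hence, on the fiber of $E$ over a geometric point $x$ of $D$, the sheaf $j^{(R)}_*\cH$ is a non-zero sum of copies of $\cL(\lambda)$. By (\ref{taylor}),
$$\lambda\equiv a_0\langle d_\beta b_0,u\rangle^{q/p}+\langle d_rh_0,u\rangle\mod t.$$
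On the geometric fiber, this function defines the same Artin-Schreier sheaf as the linear form $\langle\omega(x),u\rangle$. So $S$ is the image of the graph of $t^{-r}\otimes\omega$. The assertions now follow from 2 of \ref{nu} and from \ref{clean}.
\end{proof}

\subsection{The main theorem}

\begin{sbpara}
Let $X=\Spec(k[t,y,z])$ and $D=\{t=0\}$. Let $\Gamma\subset D$ be the line $t=y=0$, and let $\xi$ be its generic point. Fix $m\geq1$, and let $\cF_m$ be the sheaf (\ref{Fm}).
\end{sbpara}

\begin{sbthm}\label{main}
1. The sheaf $\cF_m$ is clean at every point of $X$ except the origin.

2. Let $(X',D')$ be an snc-pair, and let $f:X'\to X$ be a proper morphism with $f^{-1}(D)\subset D'$. Assume that there is a point $\xi'\in X'$ of codimension two lying over $\xi$ and satisfying (i) and (ii) below.

(i) Only one component $Z$ of $D'$ contains $\xi'$, and $e=\ord_Z(t)$ is prime to $p$.

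(ii) For some integer $i$ with $0\leq i<m$, the function $y/t^i$ and an equation of $Z$ form a regular system of parameters at $\xi'$.

Then the closure of $\xi'$ has a point lying over the origin, and the pullback of $\cF_m$ to $X'\smallsetminus D'$ is not clean at any such point.
\end{sbthm}

For example, (i) and (ii) hold with $i=0$ if, near $\xi'$, we have $D'=f^{-1}(D)$ and $f$ is \'etale, or is a covering which is \'etale over $U$ and tamely ramified along $D$. The latter case follows from Abhyankar's lemma.

\begin{sbpara}\label{pf1}
We prove 1. Apply \ref{compute} with
$$q=p,\quad(\alpha,\beta,r)=(m,1,m+1),\quad(a_0,b_0,h_0)=(y,1,yz).$$
The conditions (\ref{cond}) hold, and the form (\ref{omega}) is
\begin{equation}
\omega=z\,dy+y\,dz-(1+(m+1)z)\,y\,d\log t.
\label{omegam}
\end{equation}
It vanishes exactly at the point $y=z=0$ of $D$.
\end{sbpara}

\begin{sbpara}
We prove 2. Put $y_i=y/t^i$, $X_i=\Spec(k[t,y_i,z])$ and $r=m-i+1$. In the coordinates $(t,y_i,z)$, the sheaf $\cF_m$ is the sheaf $\cF_{m-i}$. By \ref{pf1}, it has a single refined Swan conductor along the divisor $t=0$ of $X_i$. This is $t^{-r}$ times the form (\ref{omegam}) with $y$ and $m$ replaced by $y_i$ and $m-i$.

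By (ii), $f$ lifts to $X_i$ on a neighborhood of $\xi'$. Let $\Gamma'$ be the closure of $\xi'$. The function $z$ is transcendental on $\Gamma'$, and $y_i|_Z$ is a prime element of $\cO_{Z,\xi'}$. Hence $y_i$ and $z$ are algebraically independent on $Z$. That is, $Z$ dominates the divisor $t=0$ of $X_i$.

By (i), we can write $t=ws^e$, where $s$ is an equation of $Z$ and $w$ is a unit at $\xi'$. The pullback of our form to $\Omega^1_{X'}(\log D')|_Z$ is
$$\omega'=z\,dy_i+y_i\,dz-(1+rz)\,y_i\,(e\,d\log s+d\log w).$$
Its value at $\xi'$ is $z\,dy_i$. This is non-zero, because $y_i$ is a prime element of $\cO_{Z,\xi'}$ and $k$ is perfect. In particular $\omega'\neq0$. By \ref{rsw}, the pullback of $\cF_m$ has the single refined Swan conductor $t^{-r}\otimes\omega'$ along $Z$.

The residue of $\omega'$ is $\rho=-e(1+rz)y_i$. It vanishes at $\xi'$, and
$$(d\rho)(\xi')=-e(1+rz)\,dy_i.$$
Thus $\omega'$ has the index
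$$\iota=-\frac{e(1+rz)}{z}$$
along $\Gamma'$.

Since $f$ is proper, $f(\Gamma')=\Gamma$, so $\Gamma'$ has a point over the origin. Let $x$ be any such point. In $\cO_{\Gamma',x}$, the element $z$ is not a unit, whereas $z\iota=-e(1+rz)$ is a unit because $p\nmid e$. Hence $\iota\notin\cO_{\Gamma',x}$. By \ref{regular} and \ref{sub}, the pullback of $\cF_m$ is not clean at $x$. This completes the proof of \ref{main}.
\end{sbpara}

\subsection{Applications}

By a clean model of $(X,D,\cF)$, we mean an snc-pair $(X',D')$ with a proper morphism $X'\to X$ which induces an isomorphism $X'\smallsetminus D'\to U$, such that $\cF$ is clean along $D'$.

\begin{sbcor}\label{depth}
Every clean model of $(X,D,\cF_m)$ has at least $m$ exceptional divisors which dominate $\Gamma$. In particular, no clean model is an isomorphism over the locus where $\cF_m$ is clean.
\end{sbcor}

\begin{proof}
Over $\Spec(\cO_{X,\xi})$, a clean model is a proper birational morphism of regular two-dimensional schemes. It is therefore a composition of blowing-ups of closed points. Let $i$ be the number of these points which lie on the successive proper transforms of $y=0$. Let $\xi'$ be the point over $\xi$ on the last proper transform. Then $(t,y/t^i)$ is a regular system of parameters at $\xi'$, and $D'$ is defined by $t$ there. By 2 of \ref{main}, we have $i\geq m$.
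\end{proof}

\begin{sbcor}\label{nofunct}
Let $n\geq3$. It is impossible to assign a clean model to every triple $(X,D,\cF)$ over $k$ with $\dim X=n$ and $\cF$ of rank $p$, in such a way that the following two conditions hold.

(i) The assignment commutes with restriction to open subsets.

(ii) The identity is assigned to every clean triple.
\end{sbcor}

\begin{proof}
Consider the pullback of $\cF_1$ to $\A^3\times\A^{n-3}$. By \ref{compute}, it is clean outside $\{0\}\times\A^{n-3}$. By (i) and (ii), its model $X'$ would be an isomorphism over the complement of this set. Let $\Gamma'\subset X'$ be the proper transform of $\Gamma\times\A^{n-3}$. The form (\ref{omegam}) has index $-(1+2z)/z$ along $\Gamma'$, and $z$ vanishes at some point of $\Gamma'$ by properness. This contradicts \ref{sub} and \ref{regular}.
\end{proof}

Next, regard $\cF_m$ as a family of sheaves on the $(t,y)$-plane with parameter $z$. By \ref{compute}, each member with $z\neq0$ is clean. The following says that this family has no clean reduction at $z=0$, even after a wildly ramified or inseparable base change.

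\begin{sbcor}\label{nored}
Let $C$ be a smooth connected curve with a finite morphism to the $z$-line, and let $X_C=X\times_{\A^1}C$. Let $(X',D')$ be an snc-pair with a proper birational morphism $X'\to X_C$ such that $D'$ contains the inverse image of $D$. Assume that $(X',D')$ coincides with $(X_C,\{t=0\})$ over a dense open subset of $C$. Then the pullback of $\cF_m$ is not clean along $D'$.
\end{sbcor}

\begin{proof}
Apply 2 of \ref{main} to the generic point $\xi'$ of the curve $t=y=0$ of $X_C$, with $e=1$ and $i=0$.
\end{proof}

For a sheaf of rank one on a surface, cleanliness is preserved by blowing up a closed point of $D$ (\cite{K2} Remark 4.13; see also \cite{KS1} Lemma 8.2.6). This also fails in higher rank.

\begin{sbprop}\label{unstable}
There are a two-dimensional snc-pair $(Y,D_Y)$, a clean sheaf $\cG$ of rank $p^2$ on $Y\smallsetminus D_Y$, and a closed point of $D_Y$, such that $\cG$ is not clean on the blowing-up of $Y$ at this point.
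\end{sbprop}

\begin{proof}
Let $\beta=4p+1$. On $\Spec(k[t,y])$, let $\cG$ be the sheaf of \ref{data} with
$$q=p^2,\quad \alpha=2p,\quad r=\beta+2,\quad (a_0,b_0,h_0)=(y,1,y).$$
The conditions (\ref{cond}) hold, and
$$\omega=dy-(y^{1/p}+ry)\,d\log t.$$
This form vanishes nowhere, so $\cG$ is clean.

Now put $y=t^py_1$. The scheme $\Spec(k[t,y_1])$ is a chart of a composition of $p$ blowing-ups of closed points of the boundary. On it, $\cG$ is the sheaf of \ref{data} with the same $q$ and $\beta$, and with
$$\alpha=p,\quad r=\beta+1,\quad (a_0,b_0,h_0)=(y_1,1,t^{p-1}y_1).$$
The conditions (\ref{cond}) hold again, and now $\omega=-y_1^{1/p}d\log t$. So $\cG$ is not clean at $t=y_1=0$. Take for $Y$ the last surface in this sequence of blowing-ups on which $\cG$ is clean.
\end{proof}

\end{document}
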